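# A SHORT PROOF OF IOANA'S THEOREM ON NON-ORBIT EQUIVALENT ACTIONS OF $\mathbb F_n$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Ioana showed that the diagonal products of the action $\mathbb F_n\curvearrowright\mathbb T^2$ with Bernoulli shifts of a quotient $\mathbb F_n\to\mathbb Z$ are distinguished, up to orbit equivalence, by the entropy of the shift. We give a short proof which uses no von Neumann algebras, strong ergodicity or cocycle untwisting theorem. Beyond basic measure theory and ergodic theory, it needs only Kolmogorov–Sinai entropy.

## §0. Introduction

An *orbit equivalence* between two measure preserving actions of countable groups is an isomorphism of the underlying probability spaces which carries almost every orbit onto an orbit. The free ergodic actions of an infinite amenable group are all orbit equivalent to one another ([Dy59], [OW80]). For the free groups $\mathbb F_n$, $2\le n\le\infty$, Gaboriau and Popa proved that there are uncountably many orbit equivalence classes ([GP05]), and the same is now known for every non-amenable group ([Ep07]). These proofs do not tell which pairs of actions are inequivalent. An explicit family for $\mathbb F_n$ was found by Ioana in [Io09], and families of a different kind, consisting of profinite actions, appear in [Io16].

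Our purpose is to give a simpler proof of the main result of [Io09].

**Theorem (Ioana).** *Let $2\le n\le\infty$, let $\mathbb F_n$ be embedded in $SL_2(\mathbb Z)$ in any way, and let $\pi:\mathbb F_n\to\mathbb Z$ be any surjective homomorphism. For $0<t<1$, let $\beta_t$ be the shift action of $\mathbb Z$ on $X_t=\{0,1\}^{\mathbb Z}$, equipped with the product measure $\mu_t=(t,1-t)^{\mathbb Z}$. Write $\lambda^2$ for Haar measure on $\mathbb T^2$, and define $\alpha_t:\mathbb F_n\curvearrowright(X_t\times\mathbb T^2,\mu_t\times\lambda^2)$ by*
$$\alpha_t(\gamma)(x,y)=(\beta_t(\pi(\gamma))x,\gamma y).$$
*Then the actions $\alpha_t$, $0<t\le\frac12$, are free, ergodic and pairwise non-orbit equivalent.*

The only earlier proof that we know is the original one. It studies the two coordinates of an orbit equivalence $\theta=(\theta_1,\theta_2)$ between $\alpha_s$ and $\alpha_t$. The first is controlled by relative strong ergodicity and the Ornstein–Weiss theorem. The second is controlled by relative property (T), a free product deformation of the crossed product von Neumann algebra, and Popa's intertwining technique. Two applications of Popa's untwisting criterion then produce a factor map between Bernoulli shifts, and entropy finishes the argument. We keep the plan of producing a factor map, and replace all of these tools, apart from entropy, by two elementary arguments.

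The first argument (Section 2) shows that the orbit of $\theta_2(x,y)$ depends only on $y$. Resample each coordinate of $x$ with a small probability, obtaining $x'$. The difference $\theta_2(x,y)-\theta_2(x',y)$ is usually close to $0$, and its distribution is almost invariant under $\mathbb F_n$. If the difference never vanished, its direction would yield an invariant measure on the projective line, and there is none. By ergodicity, a small resampling therefore almost surely preserves the orbit of $\theta_2$. A complete resampling is a finite succession of small ones, so it preserves the orbit too.

The second argument (Section 3) starts by moving $\theta(x,y)$ within its orbit to a point of the form $(F_y(x),g(y))$. Moving $y$ by an element of $\ker\pi$ changes the map $F_y:X_s\to X_t$ only by a shift. The shifts of $F_y$ form a closed set of maps, and $\ker\pi$ is ergodic on $\mathbb T^2$. Hence almost all the $F_y$ are shifts of a single map, and this is the factor map we want.

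The same proof covers the more general Theorem 5.1 of [Io09], under weaker hypotheses (see 4.1 and 4.2). We work in that generality, since it takes almost no extra space.

Several ideas below are borrowed. Proposition 2.1 is a known consequence of [Io09, Proposition 3.3], and the use of ergodicity to pass from positive to full measure also comes from [Io09]. Crossing a deformation in small steps is Popa's malleability argument ([Po06a], [Po07]; see [Fu07] for an ergodic-theoretic account). The resampling is the noise used in probability theory ([BKS99]). The formulation of rigidity by measures near the diagonal is from [Io10] and [IS13], and its verification on the projective line goes back to Furstenberg and Burger ([Fur76], [Bu91]). Step 3 of Section 3 is an instance of Zimmer's cocycle reduction principle ([Zi84]). What we add is the direct proof of Proposition 2.1, and the observation that closedness of shift orbits can replace strong ergodicity and untwisting.

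## §1. Preliminaries

Groups are countable, probability spaces are standard (atoms are allowed), and actions preserve the measure. A Borel map is *nonsingular* if preimages of null sets are null. After discarding invariant null sets, we regard an orbit equivalence of free actions as a measure preserving Borel bijection which maps orbits onto orbits, all stabilizers being trivial.

**1.1 Bernoulli actions.** Let $\Delta$ be an infinite group. Its *Bernoulli action* with base $(K,\kappa)$ is the action on $(K,\kappa)^\Delta$ given by $(\delta x)_i=x_{\delta^{-1}i}$. It is mixing, so every infinite subgroup of $\Delta$ acts ergodically.

For a probability vector $p=(p_1,\dots,p_l)$ with positive entries, let $\beta_p:\Delta\curvearrowright(X_p,\mu_p)$ be the Bernoulli action with base $(\{1,\dots,l\},p)$. We call $p$ *non-trivial* if $l\ge2$. In that case $\mu_p$ has no atoms and $\beta_p$ is free. Put $H(p)=-\sum_j p_j\log p_j$. We will quote the following classical fact (see [Pe83] for $\Delta=\mathbb Z$, and [OW87] in general).

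**1.1.1 Theorem.** *If $\Delta$ is amenable and $\beta_q$ is a factor of $\beta_p$, then $H(q)\le H(p)$.*

Let $L^0(X_p,X_q)$ be the space of Borel maps $X_p\to X_q$, modulo equality a.e., with the topology of convergence in measure. It is separable and metrizable, and $\Delta$ acts on it by $(\delta\phi)(x)=\delta\,\phi(x)$.

**1.1.2 Lemma.** *If $q$ is non-trivial and $\phi\in L^0(X_p,X_q)$ is nonsingular, then the orbit $\Delta\phi$ is closed.*

*Proof.* Otherwise there are distinct $\delta_j\in\Delta$ such that $\delta_j\phi$ converges in measure and, after passing to a subsequence, almost everywhere. Looking at the coordinate $e$, we see that for a.e. $x$ the point $\phi(x)$ belongs to
$$\{x'\in X_q\mid\text{the sequence }(x'_{\delta_j^{-1}})_j\text{ is eventually constant}\}.$$
This set is null, because the coordinates are independent, identically distributed and non-constant. That contradicts the nonsingularity of $\phi$. $\square$

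**1.2 Rigidity.** We need only the following property of the torus action. Below, $\|\cdot\|$ is the total variation norm.

**1.2.1 Definition.** An action $\Gamma\curvearrowright(Y,\nu)$ has *property (R)* if the following holds. Whenever $\zeta_k$ are Borel probability measures on $Y\times Y$ such that

(i) both marginals of every $\zeta_k$ equal $\nu$,

(ii) $\int h(y)h'(y')\,d\zeta_k(y,y')\to\int hh'\,d\nu$ for all bounded Borel functions $h,h':Y\to\mathbb C$, and

(iii) $\|(\gamma\times\gamma)_*\zeta_k-\zeta_k\|\to0$ for all $\gamma\in\Gamma$,

some $\zeta_k$ gives positive mass to the diagonal.

**1.2.2 Lemma.** *If $\Gamma\subset SL_2(\mathbb Z)$ is a non-amenable subgroup, then $\Gamma\curvearrowright(\mathbb T^2,\lambda^2)$ is free and ergodic, and has property (R).*

*Proof.* The fixed points of an element $\gamma\ne e$ form a proper closed subgroup of $\mathbb T^2$, which is null. So the action is free.

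The stabilizer of a line in $SL_2(\mathbb R)$ is solvable. Hence neither $\Gamma$ nor its transpose has a finite orbit on the projective line $\mathbb P^1=\mathbb P^1(\mathbb R)$. In particular, the transpose has only infinite orbits on $\mathbb Z^2\setminus\{0\}$. The Fourier coefficients of an invariant $L^2$ function are constant on these orbits, so the action is ergodic.

Suppose that $\zeta_k$ satisfy (i)–(iii) and all vanish on the diagonal. Let $\xi_k$ be the image of $\zeta_k$ under $(y,y')\mapsto y-y'$, so that $\xi_k(\{0\})=0$. By (ii), applied to a character and its conjugate, $\xi_k$ converges weakly to the point mass at $0$. By (iii), $\|\gamma_*\xi_k-\xi_k\|\to0$ for all $\gamma\in\Gamma$.

For $u\in\mathbb T^2\setminus\{0\}$, let $\ell(u)\in\mathbb P^1$ be the line through the representative of $u$ in $[-\frac12,\frac12)^2$. For each $\gamma$, we have $\ell(\gamma u)=\gamma\ell(u)$ for all $u\neq0$ close enough to $0$. Thus any weak limit point $\xi$ of the measures $\ell_*\xi_k$ is a $\Gamma$-invariant probability measure on $\mathbb P^1$.

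Choose distinct $\gamma_j\in\Gamma$ such that, for the operator norm, $\gamma_j/\|\gamma_j\|$ converges to a matrix $A$. Since $\|\gamma_j\|\to\infty$, the matrix $A$ has rank one, and $\gamma_jL\to\operatorname{im}A$ for every line $L\ne\ker A$. Invariance gives $\xi(\{\operatorname{im}A\})\ge1-\xi(\{\ker A\})$, so $\xi$ has an atom. The orbit of an atom is finite, a contradiction. $\square$

## §2. The rigid coordinate

In this section and the next we fix the following data:

- a homomorphism $\pi$ from a group $\Gamma$ onto an infinite group $\Delta$, with kernel $\Gamma_0$;
- a free action $\Gamma\curvearrowright(Y,\nu)$ with property (R), whose restriction to $\Gamma_0$ is ergodic.

The group $\Gamma$ acts on every $\Delta$-space through $\pi$, and diagonally on products. We write $\alpha_p$ for the action $\Gamma\curvearrowright(X_p\times Y,\mu_p\times\nu)$.

If $W$ is a Bernoulli $\Delta$-space with any base, then $\Gamma\curvearrowright W\times Y$ is free and ergodic. Freeness is inherited from $Y$. A $\Gamma_0$-invariant function depends only on the $W$-coordinate, so a $\Gamma$-invariant function is constant.

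**2.1 Proposition.** *Let $\theta=(\theta_1,\theta_2):X_p\times Y\to X_q\times Y$ be an orbit equivalence between $\alpha_p$ and $\alpha_q$. Then there is a Borel map $g:Y\to Y$ such that $\theta_2(x,y)\in\Gamma g(y)$ for a.e. $(x,y)$.*

*Proof.*

*Step 1: a path of factor maps.* Give $\Omega=X_p\times X_p\times(0,1)^\Delta\times Y$ the product measure $m$, with Lebesgue measure on $(0,1)$. The first three factors together form a Bernoulli space, so $\Gamma\curvearrowright(\Omega,m)$ is ergodic. For $a\in[0,1]$, define $\rho_a:\Omega\to X_p\times Y$ by
$$\rho_a(x,x',u,y)=(x^a,y),\qquad x^a_i=\begin{cases}x'_i&\text{if }u_i<a,\\ x_i&\text{if }u_i\ge a.\end{cases}$$
Each $\rho_a$ is equivariant and measure preserving. Moreover, $x^0=x$ and $x^1=x'$.

The pairs $(x_i^a,x_i^{a+\varepsilon})$, $i\in\Delta$, are independent of one another and of $y$. Each consists of two independent samples from $p$ with probability $\varepsilon$, and of one sample repeated twice otherwise. Therefore
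$$(\rho_a,\rho_{a+\varepsilon})\ \text{ and }\ (\rho_0,\rho_\varepsilon)\ \text{ have the same distribution}\qquad(0\le a\le1-\varepsilon).\tag{2.a}$$
Also, for every Borel set $B\subset X_p\times Y$,
$$m\big(\rho_\varepsilon^{-1}(B)\,\triangle\,\rho_0^{-1}(B)\big)\to0\qquad\text{as }\varepsilon\to0.\tag{2.b}$$
Indeed, if $B$ depends only on $y$ and on $N$ coordinates of $x$, this measure is at most $N\varepsilon$. The general case follows by approximation, since every $\rho_\varepsilon$ preserves the measure.

*Step 2: almost invariant measures.* For $k\ge1$, let
$$D_k=(\theta_2\circ\rho_0,\ \theta_2\circ\rho_{1/k}):\Omega\to Y\times Y,\qquad\zeta_k=(D_k)_*m.$$
Condition (i) of 1.2.1 is clear. Condition (ii) follows from (2.b), first for indicator functions and then by uniform approximation.

To check (iii), fix $\gamma\in\Gamma$. Define $v_\gamma:X_p\times Y\to\Gamma$ by $\theta(v_\gamma(z)z)=\gamma\theta(z)$, and put
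$$T_\gamma(\omega)=v_\gamma(\rho_0(\omega))\,\omega\qquad(\omega\in\Omega).$$
Freeness gives $v_{\gamma^{-1}}(v_\gamma(z)z)=v_\gamma(z)^{-1}$, so $T_{\gamma^{-1}}$ is the inverse of $T_\gamma$. Since $T_\gamma$ is a bijection given piecewise by elements of $\Gamma$, it preserves $m$.

Let $E_k$ be the set where $v_\gamma\circ\rho_0=v_\gamma\circ\rho_{1/k}$. As $v_\gamma$ has countable range, (2.b) gives $m(E_k)\to1$. For $\omega\in E_k$ and $a\in\{0,1/k\}$, equivariance of $\rho_a$ gives
$$\theta(\rho_a(T_\gamma\omega))=\theta\big(v_\gamma(\rho_a(\omega))\,\rho_a(\omega)\big)=\gamma\,\theta(\rho_a(\omega)).$$
Thus $D_k\circ T_\gamma=(\gamma\times\gamma)\circ D_k$ on $E_k$, and
$$\|(\gamma\times\gamma)_*\zeta_k-\zeta_k\|\le2\,m(\Omega\setminus E_k)\to0.$$

*Step 3: crossing the path.* By property (R), there is $k$ such that $\theta_2\circ\rho_{1/k}=\theta_2\circ\rho_0$ on a set of positive measure. This set is contained in
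$$\{\omega\in\Omega\mid\Gamma\theta_2(\rho_{1/k}(\omega))=\Gamma\theta_2(\rho_0(\omega))\}.$$
The latter is $\Gamma$-invariant, because $\theta_2$ maps orbits into orbits. By ergodicity it is conull. By (2.a), for a.e. $\omega$ we then have
$$\Gamma\theta_2(\rho_0(\omega))=\Gamma\theta_2(\rho_{1/k}(\omega))=\Gamma\theta_2(\rho_{2/k}(\omega))=\dots=\Gamma\theta_2(\rho_1(\omega)).$$
In other words, $\theta_2(x,y)\in\Gamma\theta_2(x',y)$ for a.e. $(x,x',y)$. By Fubini's theorem, $g(y)=\theta_2(x',y)$ works for almost any fixed $x'$. $\square$

## §3. The Bernoulli coordinate

**3.1 Theorem.** *Suppose that $\alpha_p$ and $\alpha_q$ are orbit equivalent and that $q$ is non-trivial. Then there are a homomorphism $\chi:\Delta\to\Delta$ with finite kernel and a measure preserving map $f:X_p\to X_q$ such that $f(\delta x)=\chi(\delta)f(x)$ for all $\delta\in\Delta$ and a.e. $x$.*

*Proof.* Let $\theta:X_p\times Y\to X_q\times Y$ be an orbit equivalence. Apply Proposition 2.1 to $\theta$ and to $\theta^{-1}$, obtaining Borel maps $g$ and $g'$ respectively.

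*Step 1: the maps $F_y$.* The action on $Y$ is free. So for a.e. $(x,y)$, the point $g(y)$ has trivial stabilizer, and the orbit of $\theta(x,y)$ contains exactly one point with second coordinate $g(y)$. Denote this point by
$$\eta(x,y)=(F_y(x),g(y)).$$
The map $\eta$ is piecewise of the form $\gamma\circ\theta$ with $\gamma\in\Gamma$, so it is Borel and nonsingular. By Fubini's theorem, $y\mapsto F_y$ is a measurable map from $Y$ to $L^0(X_p,X_q)$.

Fix $\gamma\in\Gamma$. The points $\eta(x,y)$ and $\eta(\gamma x,\gamma y)$ lie in one orbit. The element of $\Gamma$ which takes the first to the second takes $g(y)$ to $g(\gamma y)$, so by freeness it does not depend on $x$. Comparing first coordinates, we obtain the following relation in $L^0(X_p,X_q)$:
$$F_{\gamma y}\circ\beta_p(\pi(\gamma))\in\Delta F_y\qquad\text{for a.e. }y.\tag{3.a}$$

*Step 2: almost every $F_y$ is nonsingular.* The second coordinate of $\theta^{-1}(\eta(x,y))$ lies in $\Gamma y$. Since $\eta$ is nonsingular, it also lies in $\Gamma g'(g(y))$ for a.e. $(x,y)$. Hence
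$$y\in\Gamma g'(g(y))\qquad\text{for a.e. }y.\tag{3.b}$$

We claim that $\Phi(x,y)=(F_y(x),y)$ is nonsingular. Let $N\subset X_q\times Y$ be a null Borel set. Since $\Phi$ does not change $y$, we may discard a null set of $y$'s and assume that every section $\{x'\mid(x',y)\in N\}$ is null. Then, for each $\gamma\in\Gamma$, the set
$$N_\gamma=\{(x',y')\in X_q\times Y\mid(x',\gamma g'(y'))\in N\}$$
has null sections, and so is null. By (3.b), $\Phi^{-1}(N)$ is contained, up to a null set, in $\bigcup_\gamma\eta^{-1}(N_\gamma)$. This union is null, which proves the claim.

Let $r$ be the density of $\Phi_*(\mu_p\times\nu)$ with respect to $\mu_q\times\nu$. Testing on the countably many cylinder sets of $X_q$ shows that $(F_y)_*\mu_p=r(\cdot,y)\mu_q$ for a.e. $y$. So almost every $F_y$ is nonsingular.

*Step 3: the $F_y$ are shifts of one map.* Since $L^0(X_p,X_q)$ is separable and metrizable, we can choose a point $f$ in the support of the distribution of $F_y$. For each open neighborhood $U$ of $f$, the set
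$$\{y\in Y\mid\Delta F_y\cap U\ne\emptyset\}$$
has positive measure. By (3.a) it is $\Gamma_0$-invariant up to null sets, so it is conull. Letting $U$ run through a countable neighborhood base, we find that $f$ lies in the closure of $\Delta F_y$ for a.e. $y$. By Step 2 and Lemma 1.1.2, this orbit is closed. Thus $f$ is nonsingular, and $F_y\in\Delta f$ for a.e. $y$.

*Step 4: conclusion.* Since $\pi$ is onto, (3.a) now shows that for each $\delta\in\Delta$ there is $\chi(\delta)\in\Delta$ with
$$f(\delta x)=\chi(\delta)f(x)\qquad\text{for a.e. }x.$$
The element $\chi(\delta)$ is unique, because $\beta_q$ is free and $f$ is nonsingular. Hence $\chi$ is a homomorphism.

If $\ker\chi$ were infinite, it would act ergodically on $X_p$, and $f$ would be constant. This is impossible, as $f$ is nonsingular and $\mu_q$ has no atoms. So $\ker\chi$ is finite, and $\chi(\Delta)$ is infinite and acts ergodically on $X_q$. The density of $f_*\mu_p$ with respect to $\mu_q$ is $\chi(\Delta)$-invariant, and therefore equals $1$. $\square$

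## §4. Proof of the main result

**4.1 Theorem.** *Let $\pi:\Gamma\to\Delta$ be a surjective homomorphism, and assume that*

(i) *$\Delta$ is infinite and amenable, and its only finite normal subgroup is $\{e\}$;*

(ii) *$\Gamma\curvearrowright(Y,\nu)$ is a free action with property (R), and $\ker\pi$ acts ergodically.*

*Then the diagonal actions $\alpha_p:\Gamma\curvearrowright X_p\times Y$ are free and ergodic, and $H(p)=H(q)$ whenever $\alpha_p$ and $\alpha_q$ are orbit equivalent.*

*Proof.* Freeness and ergodicity were checked at the start of Section 2. By symmetry it is enough to prove $H(q)\le H(p)$, and for this we may assume that $q$ is non-trivial. Take $f$ and $\chi$ from Theorem 3.1. By (i), $\chi$ is injective. Hence the map $P:X_q\to X_q$ given by $P(x)_i=x_{\chi(i)}$ preserves $\mu_q$. It satisfies $P(\chi(\delta)x)=\delta P(x)$, so $P\circ f$ is a factor map from $\beta_p$ to $\beta_q$. Now apply Theorem 1.1.1. $\square$

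*Proof of the Theorem stated in the introduction.* Take $\Gamma=\mathbb F_n$, $\Delta=\mathbb Z$ and $Y=\mathbb T^2$. Since $\mathbb F_n$ is non-amenable and $\mathbb Z$ is amenable, $\ker\pi$ is non-amenable. Lemma 1.2.2, applied to $\mathbb F_n$ and to $\ker\pi$, gives hypothesis (ii) of Theorem 4.1. Thus the actions $\alpha_t$ are free and ergodic, and the orbit equivalence class of $\alpha_t$ determines $H(t,1-t)$. This function of $t$ is strictly increasing on $(0,\frac12]$. $\square$

**4.2 Final remarks.**

(1) In [Io09, Theorem 5.1], hypothesis (ii) is replaced by the assumption that $\Gamma\curvearrowright Y$ is free, weakly mixing, strongly ergodic, and rigid in the sense of Popa [Po06]. This assumption implies (ii), so Theorem 4.1 contains that result.

Indeed, by [IS13, Proposition 1], an action is rigid if and only if the mass of the diagonal tends to $1$ for every sequence satisfying (i)–(iii) of 1.2.1. So rigidity implies (R). Next, the $\ker\pi$-invariant sets define a factor of $Y$ on which $\Gamma$ acts through $\Delta$. This factor is weakly mixing, so it is either a point or non-atomic. It is also strongly ergodic, whereas an amenable group has no strongly ergodic action on a non-atomic space ([Sc81]). So the factor is a point, and $\ker\pi$ is ergodic. Neither quoted result is needed for the main Theorem.

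(2) Step 2 of Section 3 uses rigidity on both sides of the orbit equivalence. For this reason we do not recover the auxiliary Theorem 4.1 of [Io09], in which only one side is assumed rigid.

(3) Some input like Theorem 1.1.1 is unavoidable. An isomorphism between $\beta_s$ and $\beta_t$ gives one between $\alpha_s$ and $\alpha_t$. So the main Theorem contains Kolmogorov's result that the shifts $\beta_t$, $0<t\le\frac12$, are pairwise non-isomorphic.
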